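\documentclass[11pt,a4paper,reqno]{amsart}
\numberwithin{equation}{section}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,mathtools,mathrsfs,geometry}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\tEE}{\widetilde{\mathbb{E}}}
\newcommand{\tPP}{\widetilde{\mathbb{P}}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\sZ}{\mathscr{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Md}{\mathcal{M}_1^{\mathrm{disc}}}
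\newcommand{\one}{\mathbf{1}}

\title[A short proof of strong disorder]
{A short proof of strong disorder for the\\
Stochastic Heat Flow and 2D directed polymers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Berger, Caravenna and Turchi determined, up to constants in the exponent, how
fast the critical 2D Stochastic Heat Flow dies out locally. They obtained the
same result for 2D directed polymers, uniformly in the length and in the
disorder strength. We give a short proof of both theorems.

The change of measure uses an unweighted sum of partition functions over
disjoint time blocks. Under the size-biased law this sum is a martingale plus
an explicit drift. Since the number of blocks can be chosen last, a rough bound
on the third moment of one block is enough, and this bound follows from
Hilbert's inequality.
\end{abstract}

\maketitle

\section{Introduction and main result on the Stochastic Heat Flow}

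The critical 2D \emph{Stochastic Heat Flow (SHF)} was constructed by Caravenna,
Sun and Zygouras \cite{CSZ23} as a scaling limit of directed polymer partition
functions. We consider its marginal $\sZ_t^\vt(\dd x)$ at time $t>0$ and
disorder strength $\vt\in\R$. This is a random measure on $\R^2$ whose mean is
the Lebesgue measure. Although the mean stays fixed, the mass of a bounded set
tends to zero when $t$ or $\vt$ grows. The rate of this \emph{local extinction}
was found by Berger, Caravenna and Turchi \cite{BCT25}.

\subsection{Overview of the contribution}

We reprove the main theorem of \cite{BCT25}, both for the SHF
(Theorem~\ref{th:SHF}) and for directed polymers (Theorem~\ref{th:DP}), under
the same assumptions and with the same uniformity.

The hard part is the upper bound. As usual, a \emph{change of measure} shows
that a fractional moment is small at one time scale, and \emph{coarse-graining}
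turns this into exponential decay. The change of measure needs a \emph{proxy},
that is, a statistic which tells the law of the environment from its
size-biased version. We cut time into $M$ blocks of length $\ell$ and take
\begin{equation}\label{eq:X}
  X=\sum_{j=0}^{M-1}X_j\,,\qquad
  X_j=\sum_{x\in\Lambda}\bigl(Z_\ell^{(j)}(x)-1\bigr)\,,
\end{equation}
where $Z_\ell^{(j)}(x)$ is the partition function of block $j$ started from $x$,
and $\Lambda$ is a ball with area of order $M\ell$. This choice shortens the
argument in three ways.

\begin{enumerate}
\item The $X_j$ are i.i.d., and under the size-biased law they become martingale
differences after an explicit centering. No covariance between blocks has to be
estimated.
\item The signal-to-noise ratio of $X$ does not depend on $M$, while the third
moment of a block enters divided by $M$. We may thus fix $\ell$ first and $M$
afterwards, so the third moment only needs a bound that is uniform in the
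disorder strength, however large.
\item The proxy does not depend on the initial condition, so the change of
measure works directly on the diffusive scale.
\end{enumerate}

In comparison, the proof in \cite{BCT25} truncates the chaos expansion in both
order and width, passes to a smaller initial scale, and estimates separately the
diagonal and off-diagonal parts of a size-biased variance. The diagonal part
needs diagram bounds with prescribed numbers of points, renewal estimates for the
Dickman subordinator, and the analysis of triple intersections from
\cite{CSZ19}. None of these steps is needed here. Our proof for polymers uses
only Hilbert's inequality and textbook probability. For the SHF we also use the
convergence theorem that defines it.

\subsection{Earlier work}

Local extinction without a rate was proved in \cite{CSZ25} for $t\to\infty$ and
in \cite{CT25} for $\vt\to\infty$. For 2D polymers at fixed temperature,
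exponential decay is due to Lacoin \cite{Lac10}, and the rate was sharpened in
\cite{BL17}. To our knowledge, \cite{BCT25} contains the only earlier proof of
the upper bounds below. Later papers build on it: \cite{BN26} proves a matching
lower bound on the free energy, and \cite{BTZ26} treats small balls, relying on
\cite{BCT25} when the disorder parameter is positive. For Gaussian disorder and
for the SHF, the comparison inequalities of \cite{LX26} give lower bounds on
fractional moments.

Several of our tools are borrowed. Change of measure combined with
coarse-graining comes from \cite{DGLT09,GLT10,Lac10}, and fractional moments over
blocks appear already in \cite{CV06}. Statistics summed over a whole space-time
box are used in \cite{Lac10,BL17}. For the description of the size-biased law
through a marked path, see \cite{Bir04,JL24}. The idea of a proxy that is linear
in block partition functions is from \cite{BCT25}, where the blocks are weighted
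by the heat kernel. Grouping collisions into stretches is from \cite{CSZ19}, and
exponential weights in time are used to sum over stretches in
\cite{CSZ19,GQT21,BCT25}. The iterated integral of $1/(v+w)$ computed in
\cite[Section~6]{BCT25} amounts to a proof of Hilbert's inequality. What we add
is the use of the proxy \eqref{eq:X}, with the order of parameters that it
allows, and a direct treatment of triple collisions in Section~\ref{sec:third}.

\subsection{Main result for the SHF}

Write $\sZ_t^\vt(\varphi)=\int\varphi(x)\,\sZ_t^\vt(\dd x)$, and let $\cM_1(r)$
be the set of probability densities on $\R^2$ that vanish outside
$\{|x|\le r\}$.

\begin{theorem}[{\cite[Theorem~1.1]{BCT25}}]\label{th:SHF}
There are universal constants $c_0,c_1,c_2\in(0,\infty)$ with the following
property. Let $t>0$ and $\vt\in\R$, and put $T=t\e^\vt$. Then
\begin{equation}\label{eq:SHF}
  \frac1{c_1}\,\e^{-c_1T}
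  \le\sup_{\varphi\in\cM_1(\e^{c_0T}\sqrt t)}\EE\bigl[\sZ_t^\vt(\varphi)\wedge1\bigr]
  \le\frac1{c_2}\,\e^{-c_2T}.
\end{equation}
For $\gamma\in(0,1)$, the moment $\EE[\sZ_t^\vt(\varphi)^\gamma]$ obeys
\eqref{eq:SHF} too, with constants that depend on $\gamma$. Finally, to each
$\eps\in(0,1)$ correspond $C_{1,\eps},C_{2,\eps}\in(0,\infty)$, independent of
$t$ and $\vt$, for which
\begin{equation}\label{eq:SHFtail}
  C_{1,\eps}\,\e^{-c_1T}
  \le\sup_{\varphi\in\cM_1(\e^{c_0T}\sqrt t)}\PP\bigl(\sZ_t^\vt(\varphi)\ge\eps\bigr)
  \le C_{2,\eps}\,\e^{-c_2T}.
\end{equation}
\end{theorem}

\subsection{Structure of the paper}

Section~\ref{sec:DP} states the polymer theorem. Section~\ref{sec:strategy}
derives it from a set of moment estimates and a key proposition. The key
proposition is proved in Section~\ref{sec:key}, and the moment estimates in
Sections~\ref{sec:second} and~\ref{sec:third}. Section~\ref{sec:SHF} passes to
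the SHF.

\subsection{Notation}

We write $|\cdot|$, $|\cdot|_1$, $|\cdot|_\infty$ for the usual norms on $\R^2$,
and $|A|$ for the cardinality of a set. The constants $c,C\in(0,\infty)$ may
change from line to line and depend at most on the law of the disorder.

\section{Main result for 2D directed polymers}\label{sec:DP}

Let $S$ be the simple random walk on $\Z^2$. Its law is $\bP_x$ when it starts
from $x$, and $\bP_f$ when $S_0$ has mass function $f$. Set
\[
  q_n(x)=\bP_0(S_n=x),\qquad u(n)=\sum_xq_n(x)^2=q_{2n}(0),\qquad
  R_N=\sum_{n=1}^Nu(n).
\]
After a rotation by $45^\circ$, $q_n$ is a product of two binomial laws.
Stirling's formula then gives, for a constant $\alpha$,
\begin{equation}\label{eq:RW}
  \sup_xq_n(x)\le\frac1n\,,\qquad u(n)\le\frac1n\,,\qquad
  \pi R_N=\log N+\alpha+o(1).
\end{equation}

The environment $(\omega(n,x))_{n\ge1,\,x\in\Z^2}$ is i.i.d.\ under $\PP$, with
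mean $0$, variance $1$, and $\lambda(\beta)=\log\EE[\e^{\beta\omega}]<\infty$ for
$|\beta|<2$. For $\beta\in(0,1)$ define
\[
  \eta_{n,x}=\e^{\beta\omega(n,x)-\lambda(\beta)},\qquad
  \xi_{n,x}=\eta_{n,x}-1,\qquad
  \sigma^2=\sigma^2(\beta)=\EE[\xi^2]=\e^{\lambda(2\beta)-2\lambda(\beta)}-1 .
\]
The partition functions are
\[
  Z_N^\beta(x)=\bE_x\Bigl[\,\prod_{n=1}^N\eta_{n,S_n}\Bigr],\qquad
  Z_N^\beta(f)=\sum_xf(x)\,Z_N^\beta(x),
\]
and we often omit $\beta$. Let $\Md(r)$ be the set of probability mass functions
on $\Z^2$ supported in $\{|x|\le r\}$. Following \cite{BCT25}, we measure the
disorder by
\[
  \vt(N,\beta)=\pi R_N-\frac{\pi}{\sigma^2(\beta)}\,.
\]

\begin{theorem}[{\cite[Theorem~2.2]{BCT25}}]\label{th:DP}
There are $c_0,c_1,c_2\in(0,\infty)$, depending only on the law of $\omega$, such
that for all $N\ge1$ and $\beta\in(0,1)$, with $T=\e^{\vt(N,\beta)}$,
\begin{equation}\label{eq:DP}
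  \frac1{c_1}\,\e^{-c_1T}
  \le\sup_{f\in\Md(\e^{c_0T}\sqrt N)}\EE\bigl[Z_N^\beta(f)\wedge1\bigr]
  \le\frac1{c_2}\,\e^{-c_2T}.
\end{equation}
\end{theorem}

\section{Strategy of the proof of Theorem~\ref{th:DP}}\label{sec:strategy}

The natural unit of time is
\[
  N_\beta=\min\{n\ge1:\ \sigma^2(\beta)R_n\ge1\}.
\]
It is non-increasing in $\beta$, because $\lambda$ is convex, and it diverges as
$\beta\downarrow0$. Since $0\le R_{N_\beta}-\sigma^{-2}\le1$, \eqref{eq:RW} gives
\begin{equation}\label{eq:T}
  c\,\frac N{N_\beta}\le\e^{\vt(N,\beta)}\le C\,\frac N{N_\beta}
  \qquad\text{for all }N\ge1,\ \beta\in(0,1).
\end{equation}

\subsection{The upper bound}

We proceed in three steps.

\subsection*{Step 1: Moments of one block}
Write $\bar Z_\ell=Z_\ell-1$ and
\[
  \Gamma_\ell(y)=\EE\bigl[\bar Z_\ell(0)\bar Z_\ell(y)\bigr],\qquad
  \chi_\ell=\sum_y\Gamma_\ell(y),\qquad
  \kappa_\ell=\sum_{y,z}\bigl|\EE\bigl[\bar Z_\ell(0)\bar Z_\ell(y)\bar Z_\ell(z)\bigr]\bigr| .
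\]

\begin{proposition}[Moment estimates]\label{prop:mom}
There are $b\ge1$ and $\beta_0\in(0,\frac12)$ such that, for all
$\beta\in(0,\beta_0]$ and $\ell\ge1$:
\begin{enumerate}
\item[(i)] $\Gamma_\ell/\chi_\ell$ is a convex combination of
$q_2,q_4,\dots,q_{2\ell}$;
\item[(ii)] $\ell^2/(2N_\beta)\le\chi_\ell\le\ell\,\e^{b\ell/N_\beta}$;
\item[(iii)] $\kappa_\ell\le\ell^2\,\e^{b\ell/N_\beta}$.
\end{enumerate}
\end{proposition}

Parts (i) and (ii) are proved in Section~\ref{sec:second}, and part (iii) in
Section~\ref{sec:third}.

\subsection*{Step 2: A small half-moment at one scale}
From these estimates we deduce the following in Section~\ref{sec:key}.

\begin{proposition}[Key proposition]\label{prop:key}
For every $\eps>0$ there is an integer $D\ge1$ such that, for all
$\beta\in(0,\beta_0]$ and with $L=DN_\beta$,
\begin{equation}\label{eq:key}
  \sup_{f\in\Md(\sqrt{2L})}\EE\bigl[Z_L(f)^{1/2}\bigr]\le\eps .
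\end{equation}
\end{proposition}

\subsection*{Step 3: Coarse-graining}
This step is classical. We phrase it as the contraction of a single functional,
which also takes care of widely spread initial conditions.

\begin{proposition}[Coarse-graining]\label{prop:coarse}
There is a universal $\eps>0$ such that \eqref{eq:key} implies, for all $N\ge1$,
$r\ge0$ and $f\in\Md(r)$,
\begin{equation}\label{eq:coarse}
  \EE\bigl[Z_N(f)^{1/2}\bigr]\le6\,\Bigl(1+\frac r{\sqrt L}\Bigr)\,\e^{-N/L}.
\end{equation}
\end{proposition}

\begin{proof}
Tile the plane with the squares $B_z=\sqrt L\,(z+[0,1)^2)$, $z\in\Z^2$. For a
measure $\mu$ on $\Z^2$ put $\Phi(\mu)=\sum_z\mu(B_z)^{1/2}$. Then
$\Phi(\sum_ia_i\mu_i)\le\sum_ia_i^{1/2}\Phi(\mu_i)$ for $a_i\ge0$. Consider the
endpoint measure
\[
  \mu_N^f(B)=\bE_f\Bigl[\one_{\{S_N\in B\}}\prod_{n=1}^N\eta_{n,S_n}\Bigr],
\]
whose total mass is $Z_N(f)$.

Let $g$ be a probability mass function supported in one square $B_z$. By
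\eqref{eq:key} and translation invariance,
$\EE[\mu_L^g(B_{z+w})^{1/2}]\le\eps$ for every $w$. By the inequalities of Jensen
and Hoeffding, the same expectation is at most
$\bP_g(S_L\in B_{z+w})^{1/2}\le2\e^{-(|w|_\infty-1)_+^2/4}$. By dominated
convergence we can fix $\eps$ so that
\[
  \EE\bigl[\Phi(\mu_L^g)\bigr]
  \le\sum_{w\in\Z^2}\min\bigl\{\eps,\,2\e^{-(|w|_\infty-1)_+^2/4}\bigr\}\le\e^{-1}.
\]

The Markov property gives $\mu_{(k+1)L}^f=\sum_z\mu_{kL}^f(B_z)\,\nu_z$. Here
$\nu_z$ is the endpoint measure after $L$ more steps, started from the normalized
restriction of $\mu_{kL}^f$ to $B_z$. Conditioning on the environment up to time
$kL$, we get $\EE[\Phi(\mu_{(k+1)L}^f)]\le\e^{-1}\,\EE[\Phi(\mu_{kL}^f)]$.

Take $k=\lfloor N/L\rfloor$. As $Z_N(f)^{1/2}$ is a supermartingale in $N$,
\[
  \EE\bigl[Z_N(f)^{1/2}\bigr]\le\EE\bigl[Z_{kL}(f)^{1/2}\bigr]
  \le\EE\bigl[\Phi(\mu_{kL}^f)\bigr]\le\e^{1-N/L}\,\Phi(f).
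\]
The support of $f$ meets at most $(2+2r/\sqrt L)^2$ squares, so
$\Phi(f)\le2+2r/\sqrt L$ by Cauchy--Schwarz.
\end{proof}

To reach $\beta>\beta_0$ we use the known monotonicity in $\beta$, see
\cite{CY06}. We include a proof.

\begin{lemma}\label{lem:mono}
If $\beta_0<\beta<1$ and $f\in\Md(r)$, then
$\EE[Z_N^\beta(f)^{1/2}]\le\EE[Z_N^{\beta_0}(f)^{1/2}]$.
\end{lemma}

\begin{proof}
Let $\eta$ and $\eta^0$ be the weights of one site at $\beta$ and at $\beta_0$.
The ratio $\eta/\eta^0$ increases with $\omega$, so $\eta-\eta^0$ has the sign of
$\eta^0-a$ for some constant $a>0$. Hence, for $\psi$ concave and differentiable
on $(0,\infty)$,
\[
  \psi(\eta)-\psi(\eta^0)\le\psi'(\eta^0)(\eta-\eta^0)\le\psi'(a)(\eta-\eta^0),
\]
and the right side has mean zero. Now $Z_N(f)^{1/2}$ depends on finitely many
weights and is concave in each, so we can replace them one at a time.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{th:DP}]
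Take $\eps$ from Proposition~\ref{prop:coarse} and the corresponding $D$ from
Proposition~\ref{prop:key}. With Lemma~\ref{lem:mono}, they show that
\eqref{eq:coarse} holds for every $\beta\in(0,1)$, with
$L=DN_{\beta\wedge\beta_0}$. Put $s=N/L$. For $r=\e^{s/2}\sqrt N$, the right side
of \eqref{eq:coarse} is at most $6(1+\sqrt s)\,\e^{-s/2}\le C\e^{-s/3}$. Since
$N_{\beta\wedge\beta_0}\le N_{\beta_0}N_\beta$, \eqref{eq:T} shows that
$s\ge3c_*T$ for a constant $c_*>0$. Therefore
\begin{equation}\label{eq:half}
  \sup_{f\in\Md(\e^{c_*T}\sqrt N)}\EE\bigl[Z_N^\beta(f)^{1/2}\bigr]\le C\,\e^{-c_*T},
  \qquad T=\e^{\vt(N,\beta)} .
\end{equation}
As $x\wedge1\le x^{1/2}$, we may take $c_0=c_*$ and $c_2=\min\{c_*,1/C\}$.
\end{proof}

\begin{remark}
Jensen's inequality and \eqref{eq:half} give
$\limsup_N\frac1N\EE[\log Z_N^\beta(0)]\le-c\,\e^{-\pi/\sigma^2(\beta)}$. This is
the upper bound on the free energy in \cite[Theorem~2.8]{BCT25}.
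\end{remark}

\subsection{The lower bound}

As in \cite{BCT25}, we use the second moment method. If $Z\ge0$ has mean one and
$\eps\in(0,1)$, the Paley--Zygmund inequality gives
\begin{equation}\label{eq:PZ}
  \PP(Z\ge\eps)\ge\frac{(1-\eps)^2}{\EE[Z^2]}\,,\qquad
  \EE[Z\wedge1]\ge\tfrac12\,\PP\bigl(Z\ge\tfrac12\bigr)\ge\frac1{8\,\EE[Z^2]}\,.
\end{equation}
Let $\beta\le\beta_0$. By Proposition~\ref{prop:mom}(i)--(ii) and \eqref{eq:T},
every probability mass function $f$ satisfies
\begin{equation}\label{eq:second}
  \EE\bigl[Z_N(f)^2\bigr]=1+\sum_{x,y}f(x)f(y)\Gamma_N(y-x)
  \le1+\|f\|_\infty\,\chi_N\le1+N\|f\|_\infty\,\e^{CT}.
\end{equation}
The uniform law $f$ on $\{x\in\Z^2:|x|\le\sqrt N\}$ has $N\|f\|_\infty\le2$, so
$\EE[Z_N(f)\wedge1]\ge\frac1{24}\e^{-CT}$.

For $\beta\in(\beta_0,1)$ we have $N_\beta\le N_{\beta_0}$, hence $N\le CT$.
Jensen's inequality with respect to the walk yields
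\[
  \EE\bigl[Z_N(0)\wedge1\bigr]\ge\EE[\eta\wedge1]^N
  \ge\bigl(\e^{-\lambda(1)}\,\PP(\omega\ge0)\bigr)^N\ge\e^{-CT}.
\]
In both cases the lower bound in \eqref{eq:DP} holds for $c_1$ large enough.
\qed

\section{Proof of Proposition~\ref{prop:key}}\label{sec:key}

Let $K\ge1$ be an integer, and set
\[
  \ell=K^4N_\beta,\qquad M=\lceil\e^{bK^4}\rceil,\qquad L=M\ell,\qquad
  \Lambda=\{x\in\Z^2:|x|\le K\sqrt L\}.
\]
Thus $D=L/N_\beta$ does not depend on $\beta$. We drop the index $\ell$ from
$\Gamma_\ell$, $\chi_\ell$ and $\kappa_\ell$. We have
$|\Lambda|\le9K^2M\ell$, and Proposition~\ref{prop:mom} gives
$\chi\ge K^4\ell/2$ and $\kappa\le M\ell^2$. Hence
\begin{equation}\label{eq:ratios}
  \frac{|\Lambda|}{M\chi}\le\frac{18}{K^2}\,,\qquad
  \frac{\kappa}{M\chi^2}\le\frac4{K^2}\,.
\end{equation}

\subsection{Size bias}

Fix $f\in\Md(\sqrt{2L})$. Define a joint law of the walk and the environment by
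\[
  \dd\tPP=\Bigl(\prod_{n=1}^L\eta_{n,S_n}\Bigr)\dd\bP_f\dd\PP .
\]
Under $\tPP$ the walk has law $\bP_f$ and the environment has law
$Z_L(f)\dd\PP$. Let $X$ be the proxy \eqref{eq:X}, where $Z_\ell^{(j)}$ is
$Z_\ell$ evaluated in the shifted environment $\omega(j\ell+\cdot\,,\cdot)$.
Bounding $Z_L(f)\wedge1$ by $1$ on $\{X>M\chi/2\}$ and by $Z_L(f)$ elsewhere, we
get
\begin{equation}\label{eq:test}
  \EE\bigl[Z_L(f)\wedge1\bigr]\le\PP(X>M\chi/2)+\tPP(X\le M\chi/2).
\end{equation}

\subsection{The proxy under the original law}

The $X_j$ are i.i.d.\ and centered. Since $\Gamma\ge0$, we have
$\EE[X_0^2]\le|\Lambda|\chi$. By Chebyshev's inequality and \eqref{eq:ratios},
\begin{equation}\label{eq:null}
  \PP(X>M\chi/2)\le\frac{4|\Lambda|}{M\chi}\le\frac{72}{K^2}\,.
\end{equation}

\subsection{The proxy under the size-biased law}

Let $\cG_j$ be generated by the walk and the environment up to time $j\ell$, so
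that $X_j$ is $\cG_{j+1}$-measurable. The weights are independent with mean one,
and $S$ is a Markov chain. Therefore, under $\tPP$ and given $\cG_j$, the
environment at times in $(j\ell,(j+1)\ell]$ has density $Z_\ell^{(j)}(y)$ with
respect to $\PP$, where $y=S_{j\ell}$. It follows that
\begin{align*}
  \tEE[X_j\mid\cG_j]&=\EE\bigl[Z_\ell(y)X_0\bigr]=\chi-h(y),
  \qquad\text{where }h(y)=\sum_{x\notin\Lambda}\Gamma(x-y)\ge0,\\
  \tEE[X_j^2\mid\cG_j]&=\EE[X_0^2]+\EE\bigl[\bar Z_\ell(y)X_0^2\bigr]
  \le|\Lambda|\chi+\kappa .
\end{align*}
We can thus write $X=M\chi+Y-H$, with
\[
  Y=\sum_{j=0}^{M-1}\bigl(X_j-\tEE[X_j\mid\cG_j]\bigr),\qquad
  H=\sum_{j=0}^{M-1}h(S_{j\ell})\ge0 .
\]
Martingale differences are orthogonal, so
$\tEE[Y^2]\le M(|\Lambda|\chi+\kappa)$.

By Proposition~\ref{prop:mom}(i), $\tEE[h(S_{j\ell})]/\chi$ is a convex
combination of the probabilities $\bP_f(S_{j\ell+2k}\notin\Lambda)$ with
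$1\le k\le\ell$. Each is at most $4/K^2$, because $j\ell+2k\le2L$ and
$\bE_f[|S_n|^2]\le2L+n$. Hence $\tEE[H]\le4M\chi/K^2$.

If $X\le M\chi/2$, then $|Y|\ge M\chi/4$ or $H\ge M\chi/4$. Markov's inequality
and \eqref{eq:ratios} give
\begin{equation}\label{eq:alt}
  \tPP(X\le M\chi/2)\le\frac{16\,(|\Lambda|\chi+\kappa)}{M\chi^2}+\frac{16}{K^2}
  \le\frac{368}{K^2}\,.
\end{equation}

By \eqref{eq:test}--\eqref{eq:alt}, the variable $Z=Z_L(f)$ satisfies
$\EE[Z\wedge1]\le440/K^2$. Since $Z=(Z\wedge1)(Z\vee1)$ and $\EE[Z\vee1]\le2$,
Cauchy--Schwarz yields $\EE[Z^{1/2}]\le30/K$. Any $K\ge30/\eps$ proves
\eqref{eq:key}.
\qed

\section{Second-moment estimates}\label{sec:second}

Here we prove parts (i) and (ii) of Proposition~\ref{prop:mom}. Expanding
$\prod_n(1+\xi_{n,S_n})$ gives
\begin{equation}\label{eq:chaos}
  \bar Z_\ell(x)=\sum_Aq^x(A)\prod_{(n,z)\in A}\xi_{n,z}\,,\qquad
  q^x(A)=\prod_{i=1}^{|A|}q_{n_i-n_{i-1}}(z_i-z_{i-1}).
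\end{equation}
The sum runs over the nonempty sets $A=\{(n_i,z_i)\}_i$ with
$1\le n_1<n_2<\dots\le\ell$, and $(n_0,z_0)=(0,x)$. With $u(0)=0$ and $u^{*j}$
the $j$-fold convolution of $u$, define
\[
  U(d)=\sum_{j\ge0}\sigma^{2(j+1)}u^{*j}(d),\qquad W(n)=\sum_{d=0}^nU(d).
\]

\subsection{The covariance}

By orthogonality, $\Gamma_\ell(y)=\sum_A\sigma^{2|A|}q^0(A)q^y(A)$. We decompose
according to the first point $(k,z)$ of $A$ and use
$\sum_zq_k(z)q_k(z-y)=q_{2k}(y)$. This gives
\begin{equation}\label{eq:cov}
  \Gamma_\ell(y)=\sum_{k=1}^\ell W(\ell-k)\,q_{2k}(y),\qquad
  \chi_\ell=\sum_{n=0}^{\ell-1}W(n),
\end{equation}
which proves (i).

\subsection{Lower bound}

Let $(\tau_j)_{j\ge0}$ be the renewal process with $\tau_0=0$ and step law
$u(n)/R_{N_\beta}$ on $\{1,\dots,N_\beta\}$. This law is bounded by
$\sigma^2u(n)$. Since $nu(n)\le1$, its mean is at most $\sigma^2N_\beta$. With
$J=\min\{j:\tau_j>n\}$, Wald's identity gives
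\[
  W(n)\ge\sigma^2\sum_{j\ge0}\mathrm P(\tau_j\le n)=\sigma^2\,\mathrm E[J]
  =\sigma^2\,\frac{\mathrm E[\tau_J]}{\mathrm E[\tau_1]}\ge\frac{n+1}{N_\beta}\,.
\]
Summing over $n<\ell$, we obtain $\chi_\ell\ge\ell^2/(2N_\beta)$.

\subsection{Upper bound, and choice of the constants}

Suppose that $1\le b\le N_\beta$, and put $a=b/N_\beta$ and
$n_0=\lfloor1/a\rfloor\ge1$. Using $u(n)\le1/n\le a$ for $n>n_0$, we find
\[
  \hat R\coloneqq\sum_{n\ge1}\e^{-an}u(n)\le R_{n_0}+a\sum_{n\ge1}\e^{-an}
  \le R_{n_0}+1 .
\]
By \eqref{eq:RW}, it follows that
$\sigma^{-2}-\hat R\ge R_{N_\beta}-R_{n_0}-2\ge\frac1\pi\log b-C$, with $C$
universal. We fix $b$ so that the right side is at least $16\pi$. Summing a
geometric series,
\begin{equation}\label{eq:Uhat}
  \hat U\coloneqq\sum_{d\ge0}\e^{-ad}\,U(d)=\frac1{\sigma^{-2}-\hat R}\le\frac1{16\pi}\,.
\end{equation}
Thus $W(n)\le\e^{an}$, and \eqref{eq:cov} gives $\chi_\ell\le\ell\,\e^{a\ell}$.

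We now fix $\beta_0\in(0,\frac12)$ so that, for all $\beta\in(0,\beta_0]$,
\begin{equation}\label{eq:beta0}
  N_\beta\ge b\qquad\text{and}\qquad|\EE[\xi^3]|\le\sigma^2 .
\end{equation}
This is possible because, as $\beta\downarrow0$, we have $N_\beta\to\infty$,
$\sigma^2\sim\beta^2$, and
$\EE[\xi^3]=\e^{\lambda(3\beta)-3\lambda(\beta)}-1-3\sigma^2=O(\beta^3)$. Part
(ii) is proved.
\qed

\section{Control of the third moment}\label{sec:third}

Here we prove part (iii) of Proposition~\ref{prop:mom}. We use Hilbert's
inequality \cite[Theorem~315]{HLP52}, which states that the matrix
$(\frac1{v+w})_{v,w\ge1}$ has norm at most $\pi$ on square-summable sequences.
Applying powers of its upper-left $\ell\times\ell$ block to the vector
$(1,\dots,1)$ gives
\begin{equation}\label{eq:Hilbert}
  \sum_{v_1,\dots,v_{m-1}=1}^\ell\ \prod_{p=2}^{m-1}\frac2{v_{p-1}+v_p}
  \le(2\pi)^{m-2}\,\ell\qquad(m\ge2).
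\end{equation}

\subsection{Expansion}

Insert \eqref{eq:chaos} for the three factors in $\kappa_\ell$. A triple
$(A_1,A_2,A_3)$ contributes only if each point of $A=A_1\cup A_2\cup A_3$ lies in
at least two of the sets. The \emph{label} of a point is the set of indices $i$
for which it lies in $A_i$, so there are four possible labels. Any two labels
intersect, hence the points of $A$ have distinct times. By \eqref{eq:beta0},
\[
  \kappa_\ell\le\sum_{y,z}\ \sum_{A_1,A_2,A_3}\sigma^{2|A|}\,
  q^0(A_1)\,q^y(A_2)\,q^z(A_3),
\]
where the inner sum is over contributing triples.

By translation invariance we may sum over all three starting points, and require
instead that the earliest point of $A$ be at the spatial origin. The sum over the
starting point of $A_i$ removes the first kernel of $A_i$. What remains is
$\sigma^{2|A|}$ times one kernel $q$ for each pair of consecutive points of each
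$A_i$.

Order $A$ by time and cut it into \emph{stretches}, the maximal runs of points
with the same label. Let $m\ge1$ be their number, $I_1,\dots,I_m$ their labels,
and $d_1,\dots,d_m\ge0$ their durations. Let $v_p\in\{1,\dots,\ell\}$ be the time
between the end of stretch $p$ and the start of stretch $p+1$. A kernel that
joins two different stretches is called a \emph{link}.

\subsection{Bounding the links}

Since $I_p\cap I_{p+1}\neq\varnothing$, some link joins the last point of stretch
$p$ to the first point of stretch $p+1$. We keep one such link for each $p<m$. We
claim that the product of all the other links is at most
\begin{equation}\label{eq:links}
  \prod_{p=2}^{m-1}\frac2{v_{p-1}+v_p}\,.
\end{equation}
To see this, fix $1<p<m$ and recall that $q_n\le1/n$.
\begin{itemize}
\item If $|I_p|=2$, the missing index belongs to every other label, in particular
to $I_{p-1}$ and $I_{p+1}$. So a link passes over stretch $p$, and it is at most
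$1/(v_{p-1}+v_p)$.
\item If $|I_p|=3$, then $|I_{p-1}|=|I_{p+1}|=2$. So two links join stretch $p$
to each of its neighbors. The two that were not kept have product at most
$1/(v_{p-1}v_p)\le2/(v_{p-1}+v_p)$.
\end{itemize}
No link is used for two values of $p$. Indeed, a link of the first kind passes
over exactly one stretch, and a link of the second kind joins adjacent stretches,
exactly one of which has a label of size three. Bounding the unused links by $1$
proves the claim.

\subsection{Summation}

The bound \eqref{eq:links} involves only times, so we can now sum over the
positions of the points of $A$, from the last to the second. A kept link sums to
$1$. A step of duration $n$ inside stretch $p$ gives
$\sum_xq_n(x)^{|I_p|}\le u(n)$. Each point carries a factor $\sigma^2$, so after
summing over its inner times, stretch $p$ contributes at most $U(d_p)$.

Since $d_1+\dots+d_m\le\ell$, the sum over the durations is at most
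$\e^{a\ell}\,\hat U^m$. There are at most $4^m$ choices of labels and $\ell$
choices for the first time. By \eqref{eq:Hilbert}, the sum of \eqref{eq:links}
over the $v_p$ is at most $(2\pi)^m\ell$, and this also holds for $m=1$.
Altogether, by \eqref{eq:Uhat},
\[
  \kappa_\ell\le\ell^2\,\e^{a\ell}\sum_{m\ge1}\bigl(8\pi\hat U\bigr)^m
  \le\ell^2\,\e^{b\ell/N_\beta}.
\]
This completes the proof of Proposition~\ref{prop:mom}, and with it that of
Theorem~\ref{th:DP}.
\qed

\section{Proof of the main result for the SHF}\label{sec:SHF}

We first recall how the SHF is obtained. Take standard Gaussian disorder, so that
all constants above become universal. Choose $\beta_N\downarrow0$ with
$\vt(N,\beta_N)\to\vt$. Equivalently,
$\sigma^2(\beta_N)=R_N^{-1}\bigl(1+\frac{\vt+o(1)}{\log N}\bigr)$. For a
probability density $\varphi$ and $x\in\Z^2$ with even coordinate sum, let
\[
  \varphi_N(x)=\int_{|y-x/\sqrt N|_1\le1/\sqrt N}\varphi(y)\dd y ,
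\]
and let $\varphi_N(x)=0$ for the other $x$. These cells have area $2/N$ and tile
the plane, so $\varphi_N$ is a probability mass function. By
\cite[Theorem~1.1]{CSZ23}, with the SHF normalized to have the Lebesgue measure as
its mean,
\begin{equation}\label{eq:conv}
  Z_{\lfloor Nt\rfloor}^{\beta_N}(\varphi_N)\xrightarrow[N\to\infty]{\mathrm d}\sZ_t^\vt(\varphi)
\end{equation}
for every $t>0$ and every continuous, compactly supported $\varphi$. Both sides
are $1$-Lipschitz maps from $L^1(\R^2)$ to $L^1(\PP)$, so \eqref{eq:conv} extends
to all probability densities.

\begin{proof}[Proof of Theorem~\ref{th:SHF}]
By \eqref{eq:RW}, $T_N\coloneqq\e^{\vt(\lfloor Nt\rfloor,\beta_N)}$ converges to
$T=t\e^\vt$. Take $c_0=c_*/2$, with $c_*$ as in \eqref{eq:half}.

Let $\varphi\in\cM_1(\e^{c_0T}\sqrt t)$ and $Z=\sZ_t^\vt(\varphi)$. For large $N$
we have $\varphi_N\in\Md(\e^{c_*T_N}\sqrt{\lfloor Nt\rfloor})$. Then
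\eqref{eq:half}, \eqref{eq:conv} and Fatou's lemma give
$\EE[Z^{1/2}]\le C\e^{-c_*T}$. All the upper bounds follow, since
\[
  \eps\,\PP(Z\ge\eps)\le\EE[Z\wedge1]\le\EE[Z^{1/2}],\qquad
  \EE[Z^\gamma]\le\EE[Z^{1/2}]^{\,2\min\{\gamma,1-\gamma\}} .
\]
The last inequality is Jensen's for $\gamma\le\frac12$. For $\gamma>\frac12$ it
is H\"older's, together with $\EE[Z]=1$.

For the lower bounds, let $\varphi$ be the uniform density on
$\{|x|\le\sqrt t\}$. Then $Nt\,\|\varphi_N\|_\infty\le2/\pi$, and
\eqref{eq:second}, \eqref{eq:conv} and Fatou's lemma give
$\EE[Z^2]\le2\e^{CT}$. Now \eqref{eq:PZ} yields the lower bounds in
\eqref{eq:SHF} and \eqref{eq:SHFtail}. The lower bound on fractional moments
follows from $Z^\gamma\ge Z\wedge1$.
\end{proof}

\end{document}
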